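\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{An Integrable $N=1$ Supersymmetric Camassa--Holm Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the even and odd supersymmetric Hunter--Saxton equations are two forms of one equation, and that this equation belongs to a two-parameter family of $N=1$ supersymmetric systems whose bosonic sector is the Camassa--Holm equation. A Lax representation and infinitely many conservation laws are obtained for the whole family. In the Camassa--Holm case it is further proved that the system is bi-Hamiltonian and is reciprocally related to a negative flow of the supersymmetric Korteweg--de Vries hierarchy. A B\"acklund transformation and soliton solutions are constructed.
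\end{abstract}

\section{Introduction}

Two closely related integrable equations may respond very differently to supersymmetrization. The Hunter--Saxton (HS) equation \cite{hs} and the Camassa--Holm (CH) equation \cite{ff,ch} are such a pair. The former is the short wave limit of the latter and has two integrable $N=1$ supersymmetric extensions. The even one was found in \cite{bdp,len}. The odd one is due to Liu, Popowicz and Tian \cite{lpt}, who also linked both of them to supersymmetric Liouville equations.

Less is known for the CH equation. Devchand and Schiff \cite{ds} obtained an $N=1$ supersymmetric geodesic equation, but no bi-Hamiltonian structure for it. The $N=2$ equation of \cite{pop,ll} is integrable, but its bosonic sector is a two-component system. The integrable super CH equations of \cite{zz,gxw,tly}, and their recent graded generalization \cite{aiz}, add anticommuting fields without being formulated in superspace. Finally, the recipe of \cite{bb} gives a trivial extension, in which the bosonic equation contains no fermions. To our knowledge, no nontrivial integrable $N=1$ supersymmetric extension of the scalar CH equation has been given.

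In this paper we construct one. It is a local polynomial system in superspace with two parameters $\kappa$ and $s$, and it reduces to the odd HS equation of \cite{lpt} at $\kappa=s=0$. Unlike the equations of \cite{ds}, it relates velocity and momentum through an operator which depends on the field. It covers the sector of positive momentum, where the smooth solitons lie; peakons are not considered. We use the supersymmetric reciprocal transformation of \cite{recip}, Mathieu's Gardner map \cite{mat} and the B\"acklund transformation of Liu and Xie \cite{lx}.

The plan is as follows. Section 2 puts the classical equation into a suitable form. Section 3 identifies the even and odd HS equations. Section 4 contains our main result, the supersymmetric CH equation with its Lax representation, conservation laws and Hamiltonian structures. Section 5 describes the reciprocal link and the solutions. The Jacobi identity is proved in the appendix.

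\section{Camassa--Holm equation}

We write the CH equation as
\begin{equation}\label{ch}
m_t=um_x+2u_xm,\qquad m=u_{xx}-4\kappa s^2u+s^2 .
\end{equation}
For $4\kappa s^2=1$ and $u\to-u$ this is the usual equation with linear dispersion,
\[
u_t-u_{xxt}+2s^2u_x+3uu_x=2u_xu_{xx}+uu_{xxx},
\]
while $\kappa=s=0$ gives the HS equation.

The spectral problem of (\ref{ch}) differs from that of the HS equation by a constant in the potential. In superspace the potential is the coefficient of $\theta$ in a fermionic superfield, so adding a constant to it breaks the supersymmetry. To avoid this we put $m=v^2$ and $w=v^2-s^2$, and consider
\begin{equation}\label{ch2}
v_t=(uv)_x,\qquad 2\kappa\,(w_t-uw_x-2u_xw)=(u_{xx}-w)_x .
\end{equation}
By the first equation, the left side of the second equals $4\kappa s^2u_x$. Hence (\ref{ch2}) is (\ref{ch}) with the relation between $m$ and $u$ differentiated once. For $\kappa s\neq0$ the constant of integration is removed by a time dependent shift of $x$. The spectral problem now reads $\psi_{xx}+\kappa w\psi=\lambda v^2\psi$. It is the form (\ref{ch2}) that we shall supersymmetrize.

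\section{Even and odd supersymmetric Hunter--Saxton equations}

Let $\D=\partial_\theta+\theta\partial_x$. Components of superfields take values in a finitely generated Grassmann algebra, and the body is what remains when the generators are set to zero. The symbol $\int$ stands for $\int{\rm d}x\,{\rm d}\theta$. A bosonic superfield $\epsilon$ generates a superconformal transformation, which acts on a superfield $f$ of weight $h$ by
\[
L^h_\epsilon f=\epsilon f_x+\half(\D\epsilon)(\D f)+h\epsilon_xf .
\]
These operators obey the Leibniz rule with additive weights, and
\begin{equation}\label{comm}
\D L^h_\epsilon f=L^{h+1/2}_\epsilon\D f+h(\D^3\epsilon)f,\qquad
\D^3L^{-1/2}_\epsilon f=L^1_\epsilon\D^3f-\half(\D^5\epsilon)f .
\end{equation}
The first identity follows by expansion, and the second by applying the first three times.

In this notation the even and odd HS equations of \cite{lpt} are, after a change of the sign of $W$,
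\begin{align}
W_t&=L^{3/2}_UW, & \D^3U&=W,\label{even}\\
V_t&=L^1_UV, & \D^3U&=V(\D^{-1}V).\label{odd}
\end{align}
Here $U,V$ are bosonic and $W$ is fermionic. Put $V=\D\xi$ in (\ref{odd}). Since $(\D^3U)\xi=0$, formula (\ref{comm}) gives the potential form
\begin{equation}\label{pot}
\xi_t=L^{1/2}_U\xi,\qquad \D^3U=\xi(\D\xi),
\end{equation}
where the constant of integration is dropped, as in \cite{lpt}. By the Leibniz rule, $W=\xi(\D\xi)$ then solves (\ref{even}).

Conversely, let $W$ solve (\ref{even}) and let $\D W$ have positive body. As $(\D^3U)W=0$, we have $(\D W)_t=L^2_U\D W$. Therefore $\xi=W(\D W)^{-1/2}$, for which $\xi(\D\xi)=W$, solves (\ref{pot}). Thus \emph{the even and odd HS equations are related by the invertible substitution $W=\xi(\D\xi)$.} The deformation below uses both transport laws at once.

\section{Supersymmetric Camassa--Holm equation}

For a fermionic superfield $\xi$ put
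\begin{equation}\label{VW}
V=s+\D\xi,\qquad W=\xi\,(2s+\D\xi).
\end{equation}
The supersymmetric CH equation is the following system for $\xi$ and a bosonic superfield $U$:
\begin{gather}
V_t=(UV)_x+\half(\D U)(\D V),\label{A}\\
2\kappa\Big[W_t-UW_x-\tfrac32U_xW-\half(\D U)(\D W)\Big]=(\D^3U-W)_x .\label{B}
\end{gather}
It contains no explicit $\theta$, so it is invariant under the supersymmetry $\partial_\theta-\theta\partial_x$. For $\kappa=s=0$ one integration gives (\ref{odd}).

With $\xi=\chi+\theta(v-s)$ and $U=u+\theta\nu$ we have $W=\sigma+\theta w$, where $\sigma=(v+s)\chi$ and $w=v^2-s^2-\chi\chi_x$. The components of (\ref{A}), (\ref{B}) are
\begin{gather*}
v_t=(uv)_x+\half\nu\chi_x,\qquad
\chi_{xt}=(u\chi_x+v\nu)_x+\half(u_x\chi_x-v_x\nu),\\
2\kappa\big(\sigma_t-u\sigma_x-\tfrac32u_x\sigma-\half w\nu\big)=(\nu_x-\sigma)_x,\\
2\kappa\big(w_t-uw_x-2u_xw-\half\nu\sigma_x-\tfrac32\nu_x\sigma\big)=(u_{xx}-w)_x .
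\end{gather*}
The fermions enter the bosonic equations, and $\chi=\nu=0$ gives exactly (\ref{ch2}).

We shall prove that \emph{for all $\kappa$ and $s$ the system (\ref{A}), (\ref{B}) has a Lax representation and infinitely many independent local conservation laws. For $\kappa>0$, $s>0$ it is a bi-Hamiltonian evolution equation for $\xi$, and the conserved quantities are in involution.} Whenever $\kappa>0$ we write $\kappa=r^2$ with $r>0$, and whenever we divide by $V$ its body is assumed positive.

\subsection*{Evolutionary form}

Let us first check that the system is neither over- nor underdetermined. Let $r,s>0$ and $\rho=\xi_t-L^{1/2}_U\xi$. By (\ref{comm}), equation (\ref{A}) says that
\[
\D\rho=sU_x+\half\xi(\D^3U).
\]
Since $W=\xi(s+V)$, it implies
\[
W_t-L^{3/2}_UW=(s+V)\rho-sU_x\xi=2s\rho+\D(\xi\rho).
\]
In terms of $\omega=\D^3U-2r\rho$ the system therefore becomes
\begin{equation}\label{evol}
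\begin{gathered}
\xi_t=L^{1/2}_U\xi+\frac{\D^3U-\omega}{2r},\\
\omega_x+2rs\,\omega+r\D(\xi\omega)=W_x,\qquad
(\partial_x-2rs-r\xi\D)\,U_x=\D\omega .
\end{gathered}
\end{equation}
The two first order operators replace the factors of $\partial_x^2-4\kappa s^2$.

Let $\xi$ have Schwartz components. The body of each of these operators acts on every component as $\partial_x+c(x)$, where $c$ differs from a nonzero constant by a Schwartz function. Such an operator is invertible on the Schwartz space, and the remaining terms are nilpotent. Hence $\xi$ determines $\omega$ and $U_x$. We fix $U$ by $U\to0$ as $x\to-\infty$; another choice adds a supertranslation to the flow.

Now expand (\ref{evol}) in the Grassmann generators. The body obeys (\ref{ch}). Each further coefficient $z$ obeys a linear equation $z_t=uz_x+K(t)z+z_0$, where $u$ denotes the body velocity and $z_0$ is built from the preceding coefficients. The operator $K(t)$ is bounded on every polynomially weighted Sobolev space, because $\omega$ and $\D^3U$ are of order zero in $\xi$, and $U$ itself occurs only with Schwartz factors. So every Schwartz initial value of $\xi$ gives a unique solution, for as long as the underlying CH solution exists in the Schwartz class.

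\subsection*{Lax representation}

For a fermionic $T$ and a bosonic $V$, at first unrelated, consider
\begin{equation}\label{lax}
(\D^3+T)\psi=\lambda V\phi,\qquad \D\phi=V\psi,
\end{equation}
with $\psi$ bosonic and $\phi$ fermionic. For $T=0$ this is the spectral problem of the odd Harry Dym equation \cite{bdp,recip}. For $V=1$ it is that of the supersymmetric Korteweg--de Vries (KdV) equation \cite{mr,mat}.

For bosonic $\epsilon$ and fermionic $\eta$ define
\begin{gather*}
P_T\epsilon=\half\D^5\epsilon+L^{3/2}_\epsilon T,\qquad
B(V,\eta)=2V\eta_x+V_x\eta-(\D V)(\D\eta),\\
\langle\eta,\psi\rangle=\eta\psi_x-\eta_x\psi-(\D\eta)(\D\psi).
\end{gather*}
The variation
\begin{equation}\label{varpsi}
\delta\psi=L^{-1/2}_\epsilon\psi+\lambda\eta\phi,\qquad
\delta\phi=L^0_\epsilon\phi-\langle\eta,\psi\rangle
\end{equation}
preserves (\ref{lax}) if and only if
\begin{equation}\label{var}
\delta T=P_T\epsilon+\lambda B(V,\eta),\qquad
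\delta V=L^1_\epsilon V+(\D^3+T)\eta .
\end{equation}
Indeed, the terms with $\epsilon$ follow from (\ref{comm}). Those with $\eta$ follow from two identities for $A=\D^3+T$, the second of which uses $\D\phi=V\psi$:
\[
\D\langle\eta,\psi\rangle=-\eta A\psi-(A\eta)\psi,\qquad
A(\eta\phi)=(A\eta)\phi-V\langle\eta,\psi\rangle-B(V,\eta)\psi .
\]
The variations $\delta T,\delta V$ are unique, since (\ref{lax}) has local solutions with invertible $\psi$.

Now let $V,W$ be given by (\ref{VW}) and let $T=\kappa W$. The construction rests on the identities
\begin{equation}\label{key}
(\D^3+T)\xi=V_x,\qquad B(V,\xi)=W_x .
\end{equation}
The first holds because $W\xi=0$. Both sides of the second equal $(2s+\D\xi)\xi_x+\xi(\D\xi_x)$. Choose
\begin{equation}\label{choice}
\epsilon=U+\frac1{2(\lambda-\kappa)},\qquad \eta=-\frac{\xi}{2(\lambda-\kappa)},
\end{equation}
that is, supplement (\ref{lax}) by
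\begin{equation}\label{laxt}
\psi_t=L^{-1/2}_U\psi+\frac{\psi_x-\lambda\xi\phi}{2(\lambda-\kappa)},\qquad
\phi_t=L^0_U\phi+\frac{\phi_x+\langle\xi,\psi\rangle}{2(\lambda-\kappa)} .
\end{equation}
By (\ref{key}) the parameter $\lambda$ cancels in (\ref{var}), which becomes
\begin{equation}\label{TV}
V_t=L^1_UV,\qquad T_t=P_TU-\half W_x .
\end{equation}
These are (\ref{A}) and (\ref{B}). Hence (\ref{lax}), (\ref{laxt}) is a Lax representation of our system.

\subsection*{Conservation laws}

Put $\lambda=\mu^2$. The relation $\D\psi=\alpha\psi+\mu\phi$, with $\alpha$ fermionic, is consistent with (\ref{lax}) when
\begin{equation}\label{ric}
\alpha_x+\alpha(\D\alpha)+\mu\,(2V\alpha+\D V)+T=0 .
\end{equation}
For $V=1$ this is the Gardner map of \cite{mat}. The variation (\ref{var}) preserves (\ref{ric}) if we set
\begin{equation}\label{varal}
\delta\alpha=\D\Big[\epsilon(\D\alpha)+\half(\D\epsilon)\alpha-\half\epsilon_x-\mu(\D-\alpha)\eta\Big].
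\end{equation}
To see this, first let $\eta=0$, so that $\delta\alpha=L^{1/2}_\epsilon\alpha-\half\D^3\epsilon$. Formula (\ref{comm}) shows that $2V\alpha+\D V$ varies by $L^{3/2}_\epsilon$, and that
\begin{equation}\label{miura}
\delta S=L^{3/2}_\epsilon S-\half\D^5\epsilon\quad\text{for}\quad S=\alpha_x+\alpha(\D\alpha).
\end{equation}
So the left side of (\ref{ric}) varies by $L^{3/2}_\epsilon$ and stays zero.

Next let $\epsilon=0$ and $h=(\D-\alpha)\eta$. Then $\delta\alpha=-\mu\D h$, and (\ref{ric}) gives
\begin{equation}\label{fact}
(\D^3+T)\eta=(\D+\alpha)\D h-\mu(2V\alpha+\D V)\eta .
\end{equation}
The variation of the left side of (\ref{ric}) is
\begin{multline*}
(\D+2\alpha)\big[(\D+\alpha)\delta\alpha+\mu\,\delta V\big]+2\mu V\delta\alpha+\delta T\\
=\mu^2\Big(B(V,\eta)-2V\D h-(\D+2\alpha)\big[(2V\alpha+\D V)\eta\big]\Big),
\end{multline*}
which vanishes on expansion.

Equation (\ref{ric}) has a unique formal solution $\alpha=\sum_{n\ge0}\alpha_n\mu^{-n}$, given by
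\[
\alpha_0=-\frac{\D V}{2V},\qquad
2V\alpha_{n+1}=-\alpha_{n,x}-\sum_{j=0}^n\alpha_j(\D\alpha_{n-j})-\delta_{n0}T .
\]
Its linearization is also uniquely solvable in formal series. Thus (\ref{varal}) and (\ref{choice}) yield the generating conservation law
\begin{equation}\label{cons}
\alpha_t=\D\Big[U(\D\alpha)+\half(\D U)\alpha-\half U_x+\frac{\D\alpha+\mu\,\D\xi+\mu\,\xi\alpha}{2(\mu^2-\kappa)}\Big].
\end{equation}
In particular the quantities $H_n=\int\alpha_{2n+1}$ are conserved. The first is
\[
H_0=\int\Big(\frac18V^{-3}V_x(\D V)-\frac\kappa2V^{-1}W\Big).
\]
At $\kappa=0$ it is, up to sign, the Hamiltonian of the odd Harry Dym equation.

To prove independence, set the fermions to zero and put ${\rm d}y=v\,{\rm d}x$. The recursion becomes the classical one for the KdV densities of a potential $q=-\half v^{-3}v_{xx}+\cdots$. For $n\ge1$, $H_n$ is then the integral over $y$ of $c_n(\partial_y^{n-1}q)^2$, $c_n\neq0$, plus terms with lower derivatives of $q$. So $\delta H_n/\delta v$ has order exactly $2n+2$, and the $H_n$ are nontrivial and independent.

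\subsection*{Bi-Hamiltonian structure}

Let $r,s>0$ and let $\xi$ be of Schwartz class. We consider bosonic functionals $F[\xi]$ which are invariant under supertranslations, for example local functionals without explicit $x$ and $\theta$. The appendix shows that such an $F$ extends uniquely to nearby pairs $(T,V)$ so as to be invariant under (\ref{var}) with $\eta=0$. Write its variation as $\delta F=\int(f\,\delta T+g\,\delta V)$, and similarly for $F'$. It is also proved there that
\begin{equation}\label{br}
\{F',F\}_2=\int g'(\D^3+T)g,\qquad \{F',F\}_3=\int f'P_Tf
\end{equation}
are compatible Poisson brackets. They are nonlocal in $\xi$. At $\kappa=0$, where $T=0$ and $f=-\D^{-5}B(V,g)$, they reduce formally to multiples of the structures $\hat P_2$ and $\hat P_3$ of \cite{lpt}.

Let $C(\mu)=\int\alpha$. By (\ref{varal}) it is invariant under all the variations (\ref{var}) with $\lambda=\mu^2$. Formula (\ref{pencil}) of the appendix then gives
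\begin{equation}\label{cas}
\{F,C(\mu)\}_2=2\mu^2\{F,C(\mu)\}_3 .
\end{equation}
For the formal series this yields $\{F,H_0\}_3=0$ and $\{F,H_n\}_2=2\{F,H_{n+1}\}_3$. Hence $\{H_m,H_{n+1}\}_3=\{H_{m+1},H_n\}_3$, and all the $H_n$ commute in both brackets.

Formula (\ref{cas}) also applies to the Schwartz solution of (\ref{ric}) for $\mu$ near $r$. When $T=\kappa W$ and $V=s+\D\xi$, substitution shows that
\begin{equation}\label{alr}
\alpha=-r\xi\quad\text{at}\quad\mu=r .
\end{equation}
Vary $T,V,\mu$ in (\ref{ric}) at this point and integrate. Since $\D\alpha+rV=rs$, we find
\[
2rs\,\delta C=-\int(\delta T-2\kappa\xi\,\delta V)+2r\,\delta\mu\int\xi V .
\]
Put $I_0=\int\xi$ and $I_1=\int\xi V$. Then $I_0=-C(r)/r$ has $f=1/(2\kappa s)$, and $I_1=sC'(r)$.

By (\ref{TV}) and the invariance of $F$ we have ${\rm d}F/{\rm d}t=-\half\int fW_x$. Comparing this with (\ref{br}), and differentiating (\ref{cas}) at $\mu=r$, we obtain
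\begin{equation}
\frac{{\rm d}F}{{\rm d}t}=-s\,\{F,I_0\}_3=\frac1{4\kappa}\Big(\{F,I_1\}_2-2\kappa\{F,I_1\}_3\Big).
\end{equation}
This is the bi-Hamiltonian form of (\ref{A}), (\ref{B}). It determines the flow up to supertranslations, which is the freedom already present in $U$.

\section{Associated supersymmetric Camassa--Holm equation}

The classical CH equation is reciprocally related to a negative KdV flow, known as the associated CH equation \cite{fuch,schiff}. For our system, put $G=V^{1/2}$. Equation (\ref{A}) gives
\[
G_t=\D\Xi,\qquad \Xi=U(\D G)+\half(\D U)G,\qquad 2G\,\Xi=\D(UV).
\]
Proposition 1 of \cite{recip} states that such a conservation law, together with a potential for $2G\Xi$, defines superconformal coordinates $(y,\vartheta,\tau)$ with $\tau=t$. Here they satisfy
\begin{equation}\label{rec}
\D=G\,\DD,\qquad \partial_t=\partial_\tau+UV\partial_y+\Xi\,\DD=\partial_\tau+L^0_U,
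\end{equation}
where $\DD=\partial_\vartheta+\vartheta\partial_y$. Equation (\ref{A}) becomes $(\log V)_\tau=U_x$.

Consider first $\kappa=0$, with (\ref{B}) integrated to $\D^3U=W$. Setting $G=e^\varphi$ we get
\[
\DD\xi=e^\varphi-se^{-\varphi},\qquad 2\DD\varphi_\tau=\xi\,(e^\varphi+se^{-\varphi}).
\]
For $s=0$ this is the Liouville equation obtained in \cite{lpt} from (\ref{odd}). Introduce a second odd coordinate $\bar\vartheta$, and put $\bar\DD=\partial_{\bar\vartheta}-2\bar\vartheta\partial_\tau$ and $\Psi=\varphi+\bar\vartheta\xi$. The two equations are the components of
\[
\DD\bar\DD\Psi=e^\Psi-se^{-\Psi}.
\]
This is the standard supersymmetric Liouville equation \cite{ck} for $s=0$, and the supersymmetric sinh-Gordon equation for $s>0$.

Now let $\kappa=r^2>0$ and define
\begin{equation}\label{new}
E=V,\qquad N=G\xi,\qquad \Gamma=-G^{-1}(r\xi+\alpha_0),
\end{equation}
where $\alpha_0=-G^{-1}\D G$ as before. \emph{The system (\ref{A}), (\ref{B}) is locally equivalent to}
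\begin{equation}\label{ach}
(\DD-2\Gamma)E=2rN,\qquad(\DD-\Gamma)N=E-s,\qquad\Phi_\tau=-N_y,
\end{equation}
\emph{where} $\Phi=-\Gamma_y-\Gamma(\DD\Gamma)-2r\Gamma$.

The first equation restates the definition of $\Gamma$. The second is $\D\xi=V-s$, because $(\DD-\Gamma)N=\D\xi$. For the third, (\ref{ric}) and (\ref{alr}) give
\[
G^3\Phi=T+\alpha_{0,x}+\alpha_0(\D\alpha_0).
\]
Equation (\ref{A}) implies $\alpha_{0,t}=L^{1/2}_U\alpha_0-\half\D^3U$, so (\ref{miura}) yields $G^3\Phi_\tau=T_t-P_TU$. Also $2G^3N_y=B(V,\xi)=W_x$. Hence the third equation is the second equation of (\ref{TV}).

Conversely, take a solution of (\ref{ach}) in which $E$ has positive body. Find $\theta$ and $x$ by quadratures from $\DD\theta=E^{-1/2}$ and $\DD x=\theta(\DD\theta)$, and put
\begin{equation}\label{inv}
\xi=E^{-1/2}N,\qquad U=-x_\tau-\theta\theta_\tau .
\end{equation}
Then $\D U=-2\theta_\tau$, so (\ref{rec}) holds by the chain rule. The relation $[\partial_\tau,\DD]=0$ gives (\ref{A}), and the calculation above gives (\ref{VW}) and (\ref{B}).

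To identify (\ref{ach}), apply the formulae of Section 4 in the new coordinates, with $V=1$, $T=\Phi$, $\alpha=\Gamma$, $\mu=r$ and $(\epsilon,\eta)=(E,-N)$. By (\ref{ach}) the square bracket in (\ref{varal}) vanishes, and (\ref{fact}) gives $\delta V=0$. Hence $\delta T=0$ too, that is,
\begin{equation}\label{sq}
(\DD^3+\Phi)N=E_y,\qquad P_\Phi E=2\kappa N_y .
\end{equation}
Therefore
\[
(\mathcal R-4\kappa)\Phi_\tau=0,\qquad \mathcal R=2P_\Phi\,\partial_y^{-1}(\DD^3+\Phi)\,\partial_y^{-1},
\]
where $\mathcal R$ is the recursion operator of the supersymmetric KdV equation \cite{op}. So (\ref{ach}) is a negative flow of that hierarchy, attached to the spectral value $\kappa\ne0$. The usual negative flows are studied in \cite{ada}.

\subsection*{B\"acklund transformation and solitons}

Fix $k\neq\pm r$. By (\ref{var}), (\ref{varal}) and (\ref{sq}), the following equations for a fermionic $Z$ are compatible:
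\begin{gather}
Z_y+Z(\DD Z)+2kZ+\Phi=0,\label{Zy}\\
Z_\tau=\frac{\DD Y}{2(k^2-\kappa)},\qquad Y=E(\DD Z)+\half(\DD E)Z-\half E_y+k(\DD-Z)N .\label{Zt}
\end{gather}
Put $r_\pm=r\pm k$, $\Delta=\Gamma-Z$ and $R=r_-+\DD\Delta+Z\Delta$. \emph{Wherever $R$ is invertible, a new solution of (\ref{ach}) is}
\begin{equation}\label{bt}
\begin{gathered}
\tilde\Gamma=-Z-\frac{r_+\Delta}{R},\qquad
\tilde N=\frac{\Delta(r_+s-RE)-r_-RN}{r_+r_-},\\
\tilde E=\frac{R\,(2rs-RE+2r\Delta N)}{r_+r_-}.
\end{gathered}
\end{equation}
The formula for $\tilde\Gamma$ is the superposition formula of \cite{lx}; the other two extend it to our flow.

For the proof assign the charges $j=-2,-1,1,2$ to $E,N,\Delta,R$, and let $\nabla=\DD+jZ$ on quantities of charge $j$. This is an odd derivation, and
\begin{equation}\label{nab}
\begin{aligned}
\nabla\Delta&=R-r_-, & \nabla R&=-(R+r_+)\Delta,\\
\nabla E&=2rN+2\Delta E, & \nabla N&=\Delta N+E-s .
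\end{aligned}
\end{equation}
The first line says precisely that $\Gamma$ and $Z$ give the same $\Phi$. It is preserved by
\[
(Z,k,\Delta,R)\to(-Z,\,-k,\,-r_+\Delta/R,\;r_+r_-/R).
\]
So $\tilde\Gamma$ gives the same potential as $-Z$ does at $-k$, namely $\tilde\Phi=\Phi+2Z_y$.

From (\ref{nab}) we find $Y=r_-s-RE+r_+\Delta N$ and
\begin{gather*}
\nabla(RE)=(R-r_+)\Delta E+2rRN,\qquad \nabla(RN)=R(E-s)-r_+\Delta N,\\
\nabla(\Delta N)=(R-r_-)N-\Delta(E-s).
\end{gather*}
These relations give
\[
\tilde N=N-2Z_\tau,\qquad
\Big(\nabla+\frac{r_+\Delta}R\Big)\tilde N=\tilde E-s,\qquad
\Big(\nabla+\frac{2r_+\Delta}R\Big)\tilde E=2r\tilde N .
\]
The first implies $\tilde\Phi_\tau=-\tilde N_y$, and the others are the remaining equations (\ref{ach}).

Start from the vacuum $\Gamma=N=0$, $E=s$, and take distinct $k_1,\dots,k_n$ in $(0,r)$. Equations (\ref{Zy}), (\ref{Zt}) with $k=k_j$ are solved by
\[
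Z_j=\DD\log\big(1+z_j(c_j+\vartheta\gamma_j)\big),\qquad
z_j=\exp\Big(-2k_jy+\frac{k_js\,\tau}{\kappa-k_j^2}\Big),
\]
with bosonic constants $c_j$ and fermionic constants $\gamma_j$. One step of (\ref{bt}) gives the soliton
\[
E=s+\frac{sk_1^2}{\kappa-k_1^2}\,{\rm sech}^2X,\qquad
N=\frac{sk_1}{\kappa-k_1^2}\,(\DD X)\,{\rm sech}^2X,
\]
where $e^{-2X}=z_1(c_1+\vartheta\gamma_1)$.

The iteration is algebraic. At each step we transform the unused $Z_j$ by the formula for $\tilde\Gamma$, with $(\Gamma,r)$ replaced by $(Z_j,k_j)$. The proof above shows that the result $\tilde Z_j$ satisfies the new equation (\ref{Zy}). It satisfies (\ref{Zt}) as well. Indeed, the difference $\Omega$ of the two sides of (\ref{Zt}) is a power series in $z_1,\dots,z_n$ and obeys
\[
\Omega_y+2k_j\Omega+\Omega(\DD\tilde Z_j)+\tilde Z_j(\DD\Omega)=0 .
\]
If the $k_i$ are rationally independent, a monomial of lowest degree in $\Omega$ can only be $z_j$. But $\Omega$ vanishes when the other $z_i$ are set to zero, because the background is then the vacuum and $\tilde Z_j$ depends on $y,\tau$ through $z_j$ alone. So $\Omega=0$, and the remaining values of the $k_i$ follow by continuity.

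After $n$ steps, (\ref{inv}) gives an $n$-soliton solution of (\ref{A}), (\ref{B}) with $n$ fermionic parameters. It is defined wherever the denominators in (\ref{bt}) have nonzero body and $E$ has positive body.

\section*{Appendix}

Let $r,s>0$, and consider pairs $(T,V)$ with $T$ and $V-s$ of Schwartz class. The superconformal transformations whose generators have Schwartz $\epsilon_x$ act on them by (\ref{var}) with $\eta=0$. We first show that every pair close to one of the form
\begin{equation}\label{slice}
T=\kappa\,\xi(2s+\D\xi),\qquad V=s+\D\xi
\end{equation}
can be brought to this form, uniquely up to a supertranslation.

For $\mu$ near $r$, the linearization of (\ref{ric}) at (\ref{alr}) is an invertible operator of the kind met in (\ref{evol}). So (\ref{ric}) has a unique Schwartz solution $\alpha$ near $-r\xi$. For the same reason, at $\mu=r$ the equation
\[
E_x+\alpha(\D E)-2(\D\alpha+rV)E=-2rs
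\]
has a unique solution with $E-1$ of Schwartz class, and its body is positive. This equation can be written as $(\D-\alpha)(\D-2\alpha)E=2r(VE-s)$. By (\ref{comm}) and (\ref{varal}) the operator $\D+2h\alpha$ maps weight $h$ to weight $h+\frac12$. Hence the equation is covariant if $E$ has weight $-1$.

Pass to coordinates in which $E=1$; they are unique up to a supertranslation. There $\D\alpha+rV=rs$. With $\xi=-\alpha/r$, this relation and (\ref{ric}) give (\ref{slice}). Conversely, $E=1$ for every pair (\ref{slice}).

Thus a supertranslation invariant functional $F[\xi]$ has a unique invariant extension. We assume that $\delta F/\delta\xi$ is Schwartz up to a real constant, as it is for local functionals. Then $g$ is Schwartz, and so is $f$ up to a constant. Indeed, the constant part comes from a multiple of $I_0$. For the rest, the variations of $\alpha$ and $E$ involve only the inverses just described, and by invariance $\delta F$ depends on the compensating $\epsilon$ only through $\epsilon_x=\delta E$. So no boundary terms arise below.

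We now use the Hamiltonian structure of the $N=2$ superconformal algebra \cite{lm}. For a bosonic superfield $\mathbb J(x,\theta,\theta_2)$, with $\D_1=\D$ and $\D_2=\partial_{\theta_2}+\theta_2\partial_x$, it assigns to a gradient $\mathbb E$ the vector field
\[
\delta\mathbb J=-\half\D_1\D_2\mathbb E_x+(\mathbb E\,\mathbb J)_x+\half\sum_{i=1}^2(\D_i\mathbb E)(\D_i\mathbb J).
\]
Put $\mathbb J=\ell V+\theta_2T$ with $\ell^2=-\lambda\neq0$, so that $\mathbb E=f+\theta_2g/\ell$. Expansion in $\theta_2$ gives exactly (\ref{var}) with $\epsilon=f$ and $\eta=g/(2\lambda)$. Consequently $2\lambda$ times the derivative of $F'$ along this vector field,
\[
\{F',F\}^\lambda=\int\Big(2\lambda f'\big[P_Tf+\half B(V,g)\big]+g'\big[2\lambda L^1_fV+(\D^3+T)g\big]\Big),
\]
is a Poisson bracket for every $\lambda\ne0$.

A functional $F$ is invariant if and only if
\[
\int\big(fP_T\epsilon+gL^1_\epsilon V\big)=-\int\epsilon\,\big[P_Tf+\half B(V,g)\big]=0
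\]
for all $\epsilon$, that is, if and only if it commutes with all $\int\epsilon T$. The invariant functionals therefore form a Poisson subalgebra. For two of them the first square bracket in $\{F',F\}^\lambda$ vanishes, and $\int g'L^1_fV=-\int f'P_Tf$. Hence
\begin{equation}\label{pencil}
\{F',F\}^\lambda=\{F',F\}_2-2\lambda\{F',F\}_3 .
\end{equation}
The left side satisfies the Jacobi identity for all $\lambda\neq0$, so both brackets (\ref{br}) satisfy it and are compatible. They are not proportional, since in coordinates where $V=1$ their operators are multiples of $\mathcal RP_\Phi$ and $P_\Phi$.

\end{document}
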